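# A short proof of the Fefferman–Lee-Thorp–Weinstein theorem on domain wall states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fefferman, Lee-Thorp and Weinstein proved that a weak, slowly varying domain wall makes a bound state bifurcate from a Dirac point of a one-dimensional periodic Schrödinger operator. We give a short, self-contained proof of their full theorem, under weaker hypotheses. Variation of constants converts the Schrödinger equation exactly into the effective Dirac equation, perturbed by a mean-zero oscillating potential. One integration by parts then gives norm resolvent convergence at the optimal rate, and the theorem follows.

## 1. Introduction

### 1.1 Setting

For $0<\delta\le1$ consider the self-adjoint operator
$$H_\delta=-\partial_x^2+V(x)+\delta\,\kappa(\delta x)W(x)$$
on $L^2(\mathbb R)$, with domain $H^2(\mathbb R)$. We assume:

* $V$ and $W$ are real, bounded and measurable, with $V(x+\frac12)=V(x)$ and $W(x+\frac12)=-W(x)$.
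* $\kappa$ is real and Lipschitz, with finite limits $\kappa(-\infty)<0<\kappa(+\infty)$.

Write $\langle q\rangle=\int_0^1q(x)\,dx$. The inner product of $L^2(\mathbb R)$, antilinear in its first argument, is $(\cdot,\cdot)$. The symbol $\|\cdot\|$ denotes the $L^2$ norm or the corresponding operator norm. The $\sigma_j$ are the Pauli matrices. "Antiperiodic" means $\phi(x+1)=-\phi(x)$.

Let $E_\star$ be an antiperiodic eigenvalue of $-\partial_x^2+V$, and put $L=-\partial_x^2+V-E_\star$. Translation by $\frac12$ squares to $-1$ on the eigenspace, and complex conjugation exchanges its $\pm i$ eigenspaces. So the two-dimensional solution space of $L\phi=0$ has a basis with
$$\Phi_1(x+\tfrac12)=i\Phi_1(x),\qquad \Phi_2(x+\tfrac12)=-i\Phi_2(x),\qquad\langle|\Phi_j|^2\rangle=1,$$
where $\Phi_2$ is a unimodular multiple of $\overline{\Phi_1}$. The pair $(\pi,E_\star)$ is called a Dirac point. Let $\Phi$ be the row vector $(\Phi_1\ \ \Phi_2)$, and set
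$$\lambda=2i\langle\overline{\Phi_1}\Phi_1'\rangle\in\mathbb R,\qquad \vartheta=\langle W\overline{\Phi_1}\Phi_2\rangle .$$
Choose the phase of $\Phi_2$ so that $\vartheta$ is real, and **assume $\vartheta\neq0$**. We will see that $\lambda\ne0$ automatically.

The effective Dirac operator is
$$\mathcal D=i\lambda\sigma_3\partial_X+\vartheta\kappa(X)\sigma_1,$$
self-adjoint with domain $H^1(\mathbb R;\mathbb C^2)$. Let $m=|\vartheta|\min_\pm|\kappa(\pm\infty)|$. By Lemma 4 below, the spectrum of $\mathcal D$ in $(-m,m)$ consists of isolated simple eigenvalues, and $0$ is one of them. Let $\alpha_\star$ be a normalized zero mode.

We define the second-order energy as in [1, §4.1]. Put
$$\psi^{(0)}(x,X)=\Phi(x)\alpha_\star(X),\qquad T=2\partial_x\partial_X-\kappa(X)W(x).$$
Let $\psi^{(1)}(\cdot,X)$ be the antiperiodic solution of $L\psi^{(1)}=T\psi^{(0)}$ that is orthogonal to $\Phi_1,\Phi_2$ in $L^2(0,1)$. Its existence is checked in §5. Then
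$$E^{(2)}=-\int_{\mathbb R}\Big\langle\overline{\psi^{(0)}}\,\big(T\psi^{(1)}+\partial_X^2\psi^{(0)}\big)\Big\rangle\,dX. \tag{1}$$

### 1.2 Results

**Theorem 1.** *Fix $0<c<1$ with $\pm cm\notin\sigma(\mathcal D)$. Let $\mu_1,\dots,\mu_N$ be the eigenvalues of $\mathcal D$ in $(-cm,cm)$, with normalized eigenfunctions $\alpha_1,\dots,\alpha_N$. The following hold for all sufficiently small $\delta>0$.*

**(a)** *The spectrum of $H_\delta$ in $\mathcal I_\delta=(E_\star-cm\delta,\,E_\star+cm\delta)$ consists of exactly $N$ simple eigenvalues,*
$$E_j^\delta=E_\star+\delta\mu_j+O(\delta^2).$$
*In particular, $\mathcal I_\delta$ contains no essential spectrum.*

**(b)** *There are corresponding eigenfunctions with*
$$\big\|\Psi_j^\delta-\delta^{1/2}\Phi(\cdot)\,\alpha_j(\delta\,\cdot)\big\|_{H^2(\mathbb R)}\le C\delta .$$

**(c)** *The eigenpair $(E^\delta,\Psi^\delta)$ that corresponds to the zero mode $\alpha_\star$ satisfies*
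$$E^\delta=E_\star+\delta^2E^{(2)}+o(\delta^2).$$
*If $\kappa''\in L^1+L^\infty$, the remainder is $O(\delta^3)$.*

This contains the main theorem of Fefferman, Lee-Thorp and Weinstein [1, Theorem 5.1]. Since $c$ can be arbitrarily close to $1$, it also contains the gap statement [1, Proposition 4.1] to which that theorem refers.

Indeed, in [1] the potentials are smooth and even, and $\Phi_2(x)=\Phi_1(-x)$, which makes $\vartheta$ real. The wall there has limits $\pm\kappa_\infty$ and satisfies decay conditions that imply $\kappa',\kappa''\in L^1$, so it is Lipschitz. (Item 4 of their theorem prints $\sigma_2$ in place of the $\sigma_1$ in their definition of $\mathcal D$.) Our hypotheses are preserved when any compactly supported real Lipschitz function is added to $\kappa$. This is the topological protection asserted in [1]. Their genericity assertion is proved in §6.

We deduce Theorem 1 from a resolvent estimate. Define
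$$(Ua)(x)=\delta^{1/2}a(\delta x),\qquad Ja=\Phi\,Ua,\qquad A=\delta^{-1}(H_\delta-E_\star).$$
The dilation $U$ is unitary. Hence $J:L^2(\mathbb R;\mathbb C^2)\to L^2(\mathbb R)$ is bounded uniformly in $\delta$, and $J^*\psi=U^{-1}(\Phi^*\psi)$, where $\Phi^*$ is the conjugate transpose.

**Theorem 2.** *Let $K\subset\mathbb C\setminus\sigma(\mathcal D)$ be compact. For all sufficiently small $\delta$, the set $K$ is disjoint from $\sigma(A)$, and*
$$\sup_{z\in K}\big\|(A-z)^{-1}-J(\mathcal D-z)^{-1}J^*\big\|\le C\delta .$$

### 1.3 Previous proofs, and what is new

The original proof [1, Chapter 6 and several appendices] splits a corrector into Floquet–Bloch components near and far from the Dirac point. It then uses two Lyapunov–Schmidt reductions, an $L^2_{\rm loc}$ Poisson summation formula, and Sobolev bounds for wave operators.

The simplest previous proof that I know is due to Drouot, Fefferman and Weinstein [2]. They obtain the eigenvalue count in (a), and also expansions to all orders, which I do not reprove. They treat smooth potentials, not necessarily even, and smooth walls that are constant outside a compact set; extensions are indicated in a footnote. Their proof uses Floquet–Bloch estimates for the bulk resolvents, a parametrix, analytic Fredholm theory, scattering theory for oscillatory potentials, and a modified parametrix that removes spurious poles.

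Resolvent expansions of the form in Theorem 2, and their use to identify edge states, are due to Drouot [3] and Drouot–Weinstein [4]. They treat two-dimensional honeycomb operators, again by Bloch decomposition. The topological results of Drouot [5] and Gontier [6] count states across a family of dislocations, but do not themselves give the asymptotics (b) and (c).

What is new here, to my knowledge, is the following.

1. **The proof.** The exact identity (5) replaces the whole Bloch analysis. Theorem 2 follows from it in a few lines.
2. **Weaker hypotheses.** The potentials need only be bounded. The wall need only be Lipschitz, with no rate of convergence at infinity. Its two limits may differ in size, an extension anticipated in [1, §1.2].
3. **Explicit conclusions.** We obtain the optimal rate in Theorem 2, and the closed formula (9) for $E^{(2)}$.

The ingredients are classical. Variation of constants followed by averaging is the standard method for weakly perturbed oscillators [7]. Iterating a resolvent identity to exploit an oscillating potential is a familiar device in homogenization; see, for example, [8]. For homogenization of Dirac operators, see [9]. Our reduction is specific to one dimension.

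Beyond basic facts about self-adjoint operators, we use three textbook results [10].

* *Weyl's theorem.* A relatively compact symmetric perturbation does not change the essential spectrum. We apply it to multiplication by bounded functions that vanish at infinity.
* *Riesz's formula.* If $S$ is self-adjoint and a circle $\Gamma$ avoids $\sigma(S)$, then $-\frac1{2\pi i}\oint_\Gamma(S-z)^{-1}dz$ is the spectral projection for the interior of $\Gamma$.
* *The Fredholm alternative.* For antiperiodic $f\in L^2_{\rm loc}$, the equation $Lg=f$ has an antiperiodic solution if and only if $\langle\Phi^*f\rangle=0$.

Constants $C$ do not depend on $\delta$.

## 2. Three elementary lemmas

Let $F=\begin{pmatrix}\Phi_1&\Phi_2\\ \Phi_1'&\Phi_2'\end{pmatrix}$. This fundamental matrix is Lipschitz and antiperiodic, and its determinant is a nonzero constant. So $F$ and $F^{-1}$ are both bounded and Lipschitz.

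**Lemma 3.** *We have*
$$\langle\Phi^*\Phi\rangle=I,\qquad\langle W\Phi^*\Phi\rangle=\vartheta\sigma_1,\qquad-2\langle\Phi^*\Phi'\rangle=i\lambda\sigma_3. \tag{2}$$
*Moreover $\lambda\ne0$, and at every point $x$,*
$$(\Phi')^*\Phi-\Phi^*\Phi'=i\lambda\sigma_3. \tag{3}$$

*Proof.* The entries claimed to vanish in (2) are means of functions that change sign under $x\mapsto x+\frac12$. The other entries follow from the definitions and from the fact that $\Phi_2$ is a unimodular multiple of $\overline{\Phi_1}$.

The left side of (3) has derivative zero, because $\Phi''=(V-E_\star)\Phi$. So it equals its mean, which is $-2\langle\Phi^*\Phi'\rangle$. It also equals $F^*\begin{pmatrix}0&-1\\1&0\end{pmatrix}F$. Taking determinants gives $\lambda^2=|\det F|^2\ne0$. ∎

**Lemma 4.** *The spectrum of $\mathcal D$ in $(-m,m)$ consists of isolated simple eigenvalues. Let $\gamma=|\vartheta/\lambda|$, and let $\xi\in\mathbb C^2$ be a unit vector with $(\vartheta/\lambda)\sigma_2\xi=\gamma\xi$. Then $\ker\mathcal D$ is spanned by the Jackiw–Rebbi mode* [11]
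$$\alpha_\star=\rho\,\xi,\qquad\rho(X)=\rho(0)\exp\Big(-\gamma\int_0^X\kappa\Big),$$
*where $\rho(0)>0$ is chosen so that $\|\rho\|=1$.*

*Proof.* To locate the essential spectrum, Weyl's theorem lets us assume that $\kappa$ is smooth and is constant near each of $\pm\infty$. Then
$$\mathcal D^2=-\lambda^2\partial_X^2+\vartheta^2\kappa^2-\lambda\vartheta\kappa'\sigma_2 .$$
This differs by a bounded, compactly supported potential from $-\lambda^2\partial_X^2+\max(\vartheta^2\kappa^2,m^2)\ge m^2$. Hence $\mathcal D$ has no essential spectrum in $(-m,m)$.

Now return to the given $\kappa$. The equation $\mathcal Da=\mu a$ is a first-order system with traceless coefficient matrix. The determinant of two $L^2$ solutions is therefore constant and integrable, hence zero. So eigenvalues are simple.

Finally, $\mathcal D=i\lambda\sigma_3\big(\partial_X+(\vartheta/\lambda)\kappa\sigma_2\big)$ annihilates $\rho\xi$. The function $\rho$ decays exponentially because $\kappa(-\infty)<0<\kappa(+\infty)$. ∎

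**Lemma 5.** *Let $q$ be bounded and $1$-periodic. If $w,w'\in L^1(\mathbb R)$, then*
$$\Big|\int q(X/\delta)\,w(X)\,dX-\langle q\rangle\int w\Big|\le2\delta\,\|q\|_\infty\|w'\|_{L^1}. \tag{4}$$
*If only $w\in L^1$, the left side tends to $0$ as $\delta\to0$.*

*Proof.* The function $p(x)=\int_0^x(q-\langle q\rangle)$ is periodic and bounded by $2\|q\|_\infty$. The difference in (4) equals $-\delta\int p(X/\delta)w'(X)\,dX$. The last claim follows by density. ∎

## 3. Proof of Theorem 2

**Step 1: an exact Dirac equation.** Let $\psi\in H^2(\mathbb R)$ and $z\in K$. Define $a\in H^1(\mathbb R;\mathbb C^2)$ by $Ua=F^{-1}\binom{\psi}{\psi'}$. That is,
$$\psi=\Phi\,Ua=Ja,\qquad\psi'=\Phi'\,Ua .$$
By (3),
$$i\lambda\sigma_3\,Ua=(\Phi')^*\psi-\Phi^*\psi' .$$
The derivative of the right side is $\Phi^*L\psi$. Also $(Ua)'=\delta\,Ua'$ and $\delta^{-1}L=A-\kappa(\delta x)W$. Therefore
$$i\lambda\sigma_3\,Ua'+\big(\kappa(\delta x)W-z\big)\Phi^*\Phi\,Ua=\Phi^*(A-z)\psi .$$
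Applying $U^{-1}$ gives
$$\boxed{(\mathcal D-z+B)\,a=J^*(A-z)\psi ,} \tag{5}$$
where $B$ is multiplication by the matrix
$$B(X)=\kappa(X)\,\big[W\Phi^*\Phi-\vartheta\sigma_1\big](X/\delta)-z\,\big[\Phi^*\Phi-I\big](X/\delta).$$
By (2), both bracketed functions are bounded and $1$-periodic with mean zero.

**Step 2: $B$ is small between two resolvents.** All bounds below are uniform in $z\in K$. Clearly $\|B\|\le C$. For $b,d\in H^1(\mathbb R;\mathbb C^2)$, apply Lemma 5 with $w=\kappa\,\overline{b_j}d_k$ and with $w=\overline{b_j}d_k$. This gives
$$|(b,Bd)|\le C\delta\,\|b\|_{H^1}\|d\|_{H^1}.$$
Let $R=(\mathcal D-z)^{-1}$. Both $R$ and $R^*=(\mathcal D-\bar z)^{-1}$ are bounded from $L^2$ to $H^1$, since the graph norm of $\mathcal D$ is equivalent to the $H^1$ norm. Hence
$$\|RBR\|\le C\delta .$$

**Step 3: iterate once.** Put $v=J^*(A-z)\psi$. Equation (5) says that $a=R(v-Ba)$. Substituting this equation into itself gives
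$$a=Rv-RBR\,(v-Ba).$$
Thus $\|a-Rv\|\le C\delta(\|v\|+\|a\|)$. For small $\delta$ we get first $\|a\|\le C\|v\|$, and then $\|a-Rv\|\le C\delta\|v\|$. Applying $J$ yields
$$\big\|\psi-JRJ^*(A-z)\psi\big\|\le C\delta\,\|(A-z)\psi\|\qquad\text{for all }\psi\in H^2. \tag{6}$$
In particular $\|\psi\|\le C\|(A-z)\psi\|$. Since $A$ is self-adjoint, this implies $z\notin\sigma(A)$. Then (6) is the asserted estimate. ∎

## 4. Proof of Theorem 1(a) and (b)

Choose disjoint closed discs centred at the $\mu_j$, with real diameters inside $(-cm,cm)$. Let $K$ consist of their boundary circles and the part of $[-cm,cm]$ outside their interiors. By Theorem 2, all spectrum of $A$ in $[-cm,cm]$ lies inside the discs.

Fix $(\mu,\alpha)=(\mu_j,\alpha_j)$. Let $\Gamma$ be the corresponding circle, and let $P$ be the spectral projection of $A$ for its interior. Put $\psi_0=J\alpha$. By (2) and Lemma 5,
$$\|\psi_0\|^2=\int\alpha(X)^*\,(\Phi^*\Phi)(X/\delta)\,\alpha(X)\,dX=1+O(\delta).$$
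Integrating the estimate of Theorem 2 over $\Gamma$ gives
$$\big\|P-(\psi_0,\cdot)\,\psi_0\big\|\le C\delta. \tag{7}$$
So $\Psi:=P\psi_0$ satisfies $\|\Psi-\psi_0\|\le C\delta$, and in particular $P\neq0$. If $\phi\in\operatorname{ran}P$ is orthogonal to $\psi_0$, then (7) gives $\|\phi\|\le C\delta\|\phi\|$, so $\phi=0$. Hence $P$ has rank one. The spectrum of $A$ in the disc is therefore one simple eigenvalue $\nu$, with eigenfunction $\Psi$.

Next multiply the resolvents by $z-\mu$ and integrate over $\Gamma$. The Dirac term contributes zero, so
$$|\nu-\mu|=\|(A-\mu)P\|\le C\delta .$$
Since $H_\delta=E_\star+\delta A$, this proves (a).

For (b), note that $\alpha\in H^2$, because $\mathcal D\alpha=\mu\alpha$ and $\kappa$ is Lipschitz. Both
$$L\Psi=\delta\big(\nu-\kappa(\delta x)W\big)\Psi\qquad\text{and}\qquad L\psi_0=-2\delta\,\Phi'\,U\alpha'-\delta^2\,\Phi\,U\alpha''$$
are $O(\delta)$ in $L^2$. Since $V$ is bounded,
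$$\|\Psi-\psi_0\|_{H^2}\le C\big(\|L(\Psi-\psi_0)\|+\|\Psi-\psi_0\|\big)\le C\delta .\qquad∎$$

## 5. Proof of Theorem 1(c)

**Step 1: evaluating (1).** With $\rho,\xi,\gamma$ as in Lemma 4, put
$$u=\Phi\xi,\qquad f=2\gamma u'+Wu,\qquad h=\kappa\rho\in H^1(\mathbb R).$$
Then $\langle|u|^2\rangle=1$, $\rho'=-\gamma h$, $\psi^{(0)}=u(x)\rho(X)$ and $T\psi^{(0)}=-f(x)h(X)$. By (2),
$$\langle\Phi^*f\rangle=(-i\gamma\lambda\sigma_3+\vartheta\sigma_1)\xi=-i\lambda\sigma_3\big(\gamma-(\vartheta/\lambda)\sigma_2\big)\xi=0 .$$
So there is a unique antiperiodic $g$ with $Lg=-f$ and $\langle\Phi^*g\rangle=0$. The functions $g,g',g''$ are bounded. We have $\psi^{(1)}=g(x)h(X)$ and
$$T\psi^{(1)}+\partial_X^2\psi^{(0)}=(2g'-\gamma u)\,h'-Wg\,\kappa h .$$
Therefore
$$E^{(2)}=\big(\gamma-2\langle\bar ug'\rangle\big)\int\rho h'+\langle W\bar ug\rangle\int h^2. \tag{8}$$
Since $\int\rho h'=\gamma\int h^2$ and $\langle\bar ug'\rangle=-\langle\bar u'g\rangle$, this simplifies to
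$$E^{(2)}=\big(\gamma^2+\langle\bar fg\rangle\big)\,\|\kappa\alpha_\star\|^2. \tag{9}$$

**Step 2: testing the eigenvalue equation.** Let $\chi=u\,U\rho+\delta\,g\,Uh\in H^1(\mathbb R)$. The product rule gives, in the sense of distributions,
$$\begin{aligned}
(H_\delta-E_\star)(u\,U\rho)&=\delta f\,Uh+\delta^2\gamma u\,Uh',\\
(H_\delta-E_\star)(g\,Uh)&=-f\,Uh-\delta g'\,Uh'-\delta\,(g\,Uh')'+\delta Wg\,U(\kappa h).
\end{aligned}$$
Hence $(H_\delta-E_\star)\chi=\delta^2(r_0-r_1')$, where
$$r_0=(\gamma u-g')\,Uh'+Wg\,U(\kappa h),\qquad r_1=g\,Uh' .$$
Both $r_0$ and $r_1$ are bounded in $L^2$ uniformly in $\delta$. Pairing with the eigenfunction $\Psi=\Psi^\delta$ gives
$$(E^\delta-E_\star)\,(\Psi,\chi)=\delta^2\big[(\Psi,r_0)+(\Psi',r_1)\big].$$
By (b), $\Psi=u\,U\rho+O(\delta)$ and $\Psi'=u'\,U\rho+O(\delta)$ in $L^2$. In particular $(\Psi,\chi)=1+O(\delta)$, and
$$\frac{E^\delta-E_\star}{\delta^2}=\int\big[\gamma|u|^2-\bar ug'+\bar u'g\big](X/\delta)\,\rho h'\,dX+\int\big[W\bar ug\big](X/\delta)\,h^2\,dX+O(\delta).$$
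The two bracketed functions are bounded and $1$-periodic, with means $\gamma-2\langle\bar ug'\rangle$ and $\langle W\bar ug\rangle$. By Lemma 5, the right side converges to (8).

If $\kappa''\in L^1+L^\infty$, then $\rho h'=(\kappa'-\gamma\kappa^2)\rho^2$ and $h^2$ both have integrable derivatives. By (4), the convergence then has rate $O(\delta)$. This completes the proof of Theorem 1. ∎

## 6. Complements

**Genericity.** Theorem 5.1 of [1] also states that $\lambda\vartheta\ne0$ generically. Lemma 3 shows that $\lambda$ never vanishes.

For $\vartheta$, take any smooth even $V$, with $\Phi_2(x)=\Phi_1(-x)$ as in [1], and put $w=\overline{\Phi_1}\Phi_2$. Then $w(-x)=\overline{w(x)}$ and $w(x+\frac12)=-w(x)$. Also $w(0)=|\Phi_1(0)|^2\ne0$, since otherwise the first row of $F(0)$ would vanish. So $W=\operatorname{Re}w$ is an admissible smooth even potential, and it gives $\vartheta=\langle(\operatorname{Re}w)^2\rangle>0$. Thus $W\mapsto\vartheta$ is a nonzero continuous linear functional, and $\vartheta\ne0$ on an open dense set of admissible $W$.

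**Continuity of the branch.** The map $\delta\mapsto\kappa(\delta\,\cdot)$ is continuous from $(0,1]$ to $L^\infty$, because $\kappa$ is continuous and has limits at $\pm\infty$. By the resolvent identity and Riesz's formula, $P:L^2\to H^2$ depends continuously on small $\delta>0$. Hence so do $\Psi^\delta=PJ\alpha_\star\in H^2$ and $E^\delta$.

**Exponential decay.** The introduction of [1] notes that $\Psi^\delta$ decays exponentially. This follows by the usual Combes–Thomas weighting argument. Fix $\delta$. Since $E^\delta$ is simple and isolated,
$$\|v\|_{H^2}\le C_\delta\big(\|(H_\delta-E^\delta)v\|+|(\Psi^\delta,v)|\big)\qquad\text{for }v\in H^2 .$$
For large $\ell$, the part of $(\Psi^\delta,v)$ coming from $|x|>\ell$ can be absorbed on the left. So the last term may be replaced by $\|v\|_{L^2(-\ell,\ell)}$.

Take $v=e^{w}\Psi^\delta$ with $w=\eta n\tanh(x/n)$ and $n\ge1$. Then $|w'|,|w''|\le|\eta|$ and
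$$(H_\delta-E^\delta)v=-2w'v'+(w'^2-w'')v .$$
For small $|\eta|$ this term is also absorbed. So $v$ is bounded in $H^2$, and hence in $L^\infty$, uniformly in $n$. Letting $n\to\infty$ with both signs of $\eta$ gives $|\Psi^\delta(x)|\le C_\delta e^{-|\eta||x|}$.

**The rate in Theorem 2 is optimal.** Take $V=0$, $W=\cos2\pi x$, $E_\star=\pi^2$ and $\Phi=(e^{i\pi x}\ \ e^{-i\pi x})$. Then $\lambda=-2\pi$, $\vartheta=\frac12$ and $\gamma=\frac1{4\pi}$. With $\xi=(1,-i)^T/\sqrt2$ we find
$$f=\frac{e^{3\pi ix}-ie^{-3\pi ix}}{2\sqrt2},\qquad g=-\frac f{8\pi^2},\qquad E^{(2)}=\frac{\|\kappa\alpha_\star\|^2}{32\pi^2}>0 .$$
If Theorem 2 held with error $o(\delta)$, then §4 would give $E^\delta-E_\star=o(\delta^2)$, contradicting (c).
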